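\documentclass{amsart}
\usepackage{amssymb}

\newtheorem*{thma}{Theorem~A}
\newtheorem*{thmb}{Theorem~B}
\newtheorem*{thmc}{Theorem~C}
\newtheorem*{thmd}{Theorem~D}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}{Claim}[thm]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newenvironment{cproof}{\begin{proof}\renewcommand{\qedsymbol}{$\boxtimes$}}{\end{proof}}

\newcommand\s{\subseteq}
\newcommand\sq{\sqsubseteq}
\newcommand\br{\blacktriangleright}
\DeclareMathOperator{\reg}{Reg}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\add}{Add}
\DeclareMathOperator{\coll}{Coll}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\ssup}{ssup}
\DeclareMathOperator{\U}{U}
\newcommand\inds{\boxminus^{\mathrm{ind}}}

\subjclass[2010]{Primary 03E05; Secondary 03E02, 03E35}

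\begin{document}
\title[Subadditive colorings and indexed squares]{Subadditive colorings and indexed squares:\\ the optimal hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lambie-Hanson and Rinot proved that the indexed square principle $\inds(\kappa,\theta)$ holds iff there is a closed, subadditive, unbounded coloring $c:[\kappa]^2\to\theta$. We show that it is enough for $c$ to satisfy the second of the two subadditivity inequalities and to be closed at ordinals of countable cofinality. The first inequality turns out to be redundant for every degree of closure, including none. The remaining hypotheses are needed: relative to a weakly compact cardinal, one can give up neither the second inequality nor closure on a stationary set of ordinals of countable cofinality, even for strongly unbounded colorings. More generally, we determine when closure on a set $\Sigma$ can be traded for closure on a set $S$.
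\end{abstract}

\maketitle

\section{Introduction}

Let $\theta<\kappa$ be infinite regular cardinals. A coloring $c:[\kappa]^2\to\theta$ that is unbounded on every set of size $\kappa$ is a strong counterexample to the partition relation $\kappa\to(\kappa)^2_\theta$. The following principle of Lambie-Hanson and Rinot \cite{LR1} grades such counterexamples.

\begin{defn}
A coloring $c:[\kappa]^2\to\theta$ \emph{witnesses} $\U(\kappa,\mu,\theta,\chi)$ if, whenever $\sigma<\chi$, $i<\theta$, and $\mathcal A\s[\kappa]^\sigma$ consists of $\kappa$ many pairwise disjoint sets, there is $\mathcal B\in[\mathcal A]^\mu$ such that $\min(c[a\times b])>i$ for all $a<b$ in $\mathcal B$.
\end{defn}

Witnesses often exist in \textsf{ZFC}. Asking for additional structure brings them close to square principles.

\begin{defn}
Let $c:[\kappa]^2\to\theta$, and put $D_i(\beta):=\{\alpha<\beta\mid c(\alpha,\beta)\le i\}$.
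\begin{enumerate}
\item $c$ is \emph{subadditive of the first kind} if $c(\alpha,\gamma)\le\max\{c(\alpha,\beta),c(\beta,\gamma)\}$ whenever $\alpha<\beta<\gamma$.
\item $c$ is \emph{subadditive of the second kind} if $c(\alpha,\beta)\le\max\{c(\alpha,\gamma),c(\beta,\gamma)\}$ whenever $\alpha<\beta<\gamma$.
\item $c$ is \emph{subadditive} if it is of both kinds.
\item For $\Sigma\s\kappa$, $c$ is \emph{$\Sigma$-closed} if $\delta\in D_i(\beta)$ whenever $\delta\in\Sigma\cap\beta$ and $\sup(D_i(\beta)\cap\delta)=\delta>0$. It is \emph{closed} if it is $\kappa$-closed.
\end{enumerate}
\end{defn}

The main theorem of \cite{LR3} identifies closed, subadditive witnesses with a weak indexed square principle. The square principles involved are recalled in Section~\ref{sec:prelim}.

\begin{fact}[{\cite[Theorem~A]{LR3}}]\label{old}
The principle $\inds(\kappa,\theta)$ holds iff $\U(\kappa,2,\theta,2)$ has a closed, subadditive witness, iff $\U(\kappa,\kappa,\theta,\sup(\reg(\kappa)))$ has one. All three statements follow from $\square(\kappa,\sq_\theta)$.
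\end{fact}

Our first result removes one of the two inequalities from the hypothesis, and also removes closure at all ordinals of uncountable cofinality.

\begin{thma}
For infinite regular cardinals $\theta<\kappa$, the following are equivalent:
\begin{enumerate}
\item $\inds(\kappa,\theta)$;
\item $\U(\kappa,2,\theta,2)$ has a witness that is subadditive of the second kind and $\Sigma$-closed for some $\Sigma$ such that $E^\kappa_\omega\setminus\Sigma$ is nonstationary;
\item $\U(\kappa,\kappa,\theta,\sup(\reg(\kappa)))$ has a closed, subadditive witness.
\end{enumerate}
\end{thma}

In \cite[\S3.4]{LR3}, subadditivity and subadditivity of the second kind are treated as separate notions, and different compactness principles are used to refute them. We show that they give the same existence statements even when no closure is assumed. This case needs a different argument.

\begin{thmb}
Let $\theta<\kappa$ be infinite regular cardinals, $2\le\mu\le\kappa$, and $2\le\chi\le\sup(\reg(\kappa))$. If $\U(\kappa,\mu,\theta,\chi)$ has a witness that is subadditive of the second kind, then it has a subadditive witness.
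\end{thmb}

One would like to remove closure from Theorem~A altogether, at least from Clause~(3). The closest earlier result concerns $\theta=\omega_1$. Lambie-Hanson, Rinot and Zhang \cite{LRZ} proved that Martin's Maximum refutes $\inds(\kappa,\omega_1)$, whereas by \cite[\S\S3.3--3.4]{LR3} it is compatible with an $E^\kappa_{\ge\omega_1}$-closed, subadditive witness to $\U(\kappa,\kappa,\omega_1,\omega_1)$. The next theorem treats every $\theta$ and every degree of closure. Here $\Tr(\Sigma)$ is the set of ordinals of uncountable cofinality at which $\Sigma$ reflects.

\begin{thmc}
Let $\theta<\kappa$ be infinite regular cardinals, let $\Sigma,S\s\kappa$, and put $R:=S\setminus(\Sigma\cup\Tr(\Sigma))$.
\begin{enumerate}
\item Suppose that $R$ is nonstationary. If $\U(\kappa,2,\theta,2)$ has a $\Sigma$-closed witness that is subadditive of the second kind, then it has an $S$-closed, subadditive witness.
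\item Suppose that $R$ is stationary. Suppose also that either $\kappa$ is weakly compact and remains so after forcing with $\add(\kappa,1)$, or $\kappa$ is a former weakly compact cardinal that has been L\'evy collapsed to the successor of a regular $\lambda>\theta$. Then, in a $\kappa$-strategically closed forcing extension, $\U(\kappa,\kappa,\theta,\sup(\reg(\kappa)))$ has a $\Sigma$-closed, subadditive witness, while no $S$-closed witness to $\U(\kappa,2,\theta,2)$ is subadditive of the second kind.
\end{enumerate}
\end{thmc}

Taking $S=\kappa$, we see that the condition on $\Sigma$ in Theorem~A is exact. In the same extension there is a closed witness to $\U(\kappa,\kappa,\theta,\sup(\reg(\kappa)))$ that is subadditive of the first kind, so the two inequalities cannot be interchanged either. Corollary~\ref{sharp} extends these two conclusions to $\kappa=\theta^+>\omega_1$ and to successors of singular cardinals.

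Finally, we turn to the last sentence of Fact~\ref{old}. If its hypothesis is weakened by one cardinal, then only closure at countable cofinality is lost.

\begin{thmd}
Let $\theta$ be an infinite regular cardinal.
\begin{enumerate}
\item For every regular $\kappa>\theta$, $\square(\kappa,\sq_{\theta^+})$ implies that $\U(\kappa,\kappa,\theta,\sup(\reg(\kappa)))$ has an $E^\kappa_{>\omega}$-closed, subadditive witness.
\item Suppose that $\kappa>\theta$ is weakly compact. In some forcing extension, $\kappa=\theta^{++}$, $\square(\kappa,\sq_{\theta^{++}})$ holds, and $\U(\kappa,2,\theta,2)$ has no subadditive witness. If $\theta>\omega$, then in another, $\kappa=\theta^+$, $\square(\kappa,\sq_{\theta^+})$ holds, and $\inds(\kappa,\theta)$ fails.
\end{enumerate}
\end{thmd}

For $\theta=\omega_1$, the consistency of the last configuration also follows from \cite{LRZ}.

\subsection{Organization of this paper}
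Section~\ref{sec:prelim} lists the results that we quote and proves two elementary lemmas. Theorem~B is proved in Section~\ref{sec:second}. Section~\ref{sec:closed} contains the proofs of Clause~(1) of Theorem~C and of Theorem~A, and Section~\ref{sec:square} that of Clause~(1) of Theorem~D. The consistency results are in Section~\ref{sec:con}.

\subsection{Notation and conventions}
The letters $\theta<\kappa$ always stand for infinite regular cardinals, and $\reg(\kappa)$ is the set of infinite regular cardinals below $\kappa$. We let $E^\kappa_\chi:=\{\alpha<\kappa\mid\cf(\alpha)=\chi\}$, with the obvious variations. For a set of ordinals $a$, $\ssup(a)$ is the least ordinal above all elements of $a$, $\acc^+(a)$ is the set of $\alpha<\ssup(a)$ with $\sup(a\cap\alpha)=\alpha>0$, and $\acc(a):=a\cap\acc^+(a)$. We write $a<b$ if all elements of $a$ lie below all elements of $b$, and $a\sq b$ if $a$ is an initial segment of $b$. The cardinal $\Upsilon$ is regular and sufficiently large. A poset is $\lambda$-closed if decreasing sequences of length less than $\lambda$ have lower bounds. Item numbers in \cite{LR3} refer to the arXiv version of June 2021.

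\section{Preliminaries}\label{sec:prelim}

We shall access $\inds(\kappa,\theta)$ only through Fact~\ref{old}, but we include its definition.

\begin{defn}[{\cite[\S4]{LR3}}]
$\inds(\kappa,\theta)$ states that there are a set $\Gamma$ with $\acc(\kappa)\setminus E^\kappa_\theta\s\Gamma\s\acc(\kappa)$ and, for each $\alpha\in\Gamma$, an ordinal $i(\alpha)<\theta$ and a $\s$-increasing sequence $\langle C_{\alpha,i}\mid i(\alpha)\le i<\theta\rangle$ of clubs in $\alpha$, such that:
\begin{itemize}
\item $\bigcup_i\acc(C_{\alpha,i})=\Gamma\cap\alpha$;
\item if $\bar\alpha\in\acc(C_{\alpha,i})$, then $i(\bar\alpha)\le i$ and $C_{\bar\alpha,i}=C_{\alpha,i}\cap\bar\alpha$;
\item no club $E\s\kappa$ satisfies $E\cap\alpha\in\{C_{\alpha,i}\mid i(\alpha)\le i<\theta\}$ for all $\alpha\in\acc(E)\cap\Gamma$.
\end{itemize}
\end{defn}

\begin{defn}[{\cite[Definition~1.4]{LRrefl}}]
$\square(\kappa,\sq_\chi)$ states that there are clubs $C_\beta\s\beta$, for $\beta\in\acc(\kappa)$, such that:
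\begin{itemize}
\item for each $\beta$, either $C_\alpha=C_\beta\cap\alpha$ for all $\alpha\in\acc(C_\beta)$, or else $\otp(C_\beta)<\chi$ and $C_\beta\setminus\acc(C_\beta)$ consists of successor ordinals;
\item no club $E\s\kappa$ satisfies $E\cap\alpha=C_\alpha$ for all $\alpha\in\acc(E)$.
\end{itemize}
\end{defn}

Note that $\square(\lambda^+,\sq_{\lambda^+})$ holds in \textsf{ZFC}, since all clubs may be chosen to have order type at most $\lambda$ and to satisfy the second alternative.

We also consider colorings $c:[Z]^2\to\theta$, where $Z\s\kappa$. For $\beta\in Z$, let
\[
D^c_i(\beta):=\{\alpha\in Z\cap\beta\mid c(\alpha,\beta)\le i\},\qquad D^c_i[\beta]:=D^c_i(\beta)\cup\{\beta\}.
\]
The superscript is omitted when there is no ambiguity. An \emph{$i$-clique} is a set $A\s Z$ such that $c$ is at most $i$ on $[A]^2$. We call $c$ \emph{unbounded} if there is no $i$-clique of size $\kappa$ for any $i<\theta$. For $Z=\kappa$, this means that $c$ witnesses $\U(\kappa,2,\theta,2)$. We use the following reformulations without comment:
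\begin{itemize}
\item $c$ is subadditive of the second kind iff every $D_i[\beta]$ is an $i$-clique;
\item $c$ is subadditive iff $D_i(\alpha)=D_i(\beta)\cap\alpha$ whenever $\alpha\in D_i(\beta)$.
\end{itemize}

\begin{fact}[{\cite[Lemmas 2.4(3) and 3.2(3)]{LR3}}]\label{eps}
Let $c:[\kappa]^2\to\theta$ be unbounded.
\begin{enumerate}
\item For every stationary $S\s\kappa$ there is $\epsilon<\kappa$ such that, for all $i<\theta$, the set $\{\delta\in S\mid\delta>\epsilon,\ c(\epsilon,\delta)>i\}$ is stationary.
\item If $\chi\in\reg(\kappa)$, and $c$ is subadditive and $\Sigma$-closed for a stationary $\Sigma\s E^\kappa_{\ge\chi}$, then $c$ witnesses $\U(\kappa,\kappa,\theta,\chi)$.
\end{enumerate}
\end{fact}

\begin{fact}[\cite{LR1}; see {\cite[Fact~2.2]{LR3}}]\label{pump}
For $c:[\kappa]^2\to\theta$ and $\chi\in\reg(\kappa)$, each of the following implies the next.
\begin{enumerate}
\item $c$ witnesses $\U(\kappa,2,\theta,\chi)$ and is $\Sigma$-closed for a stationary $\Sigma\s E^\kappa_{\ge\chi}$.
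\item Given $i<\theta$, a club $E\s\kappa$, and a family $\mathcal A\s[\kappa]^{<\chi}$ of $\kappa$ many pairwise disjoint sets, there are $\gamma\in E$, $\epsilon<\gamma$, and $a\in\mathcal A$ above $\gamma$ such that $D_i(\beta)\cap(\epsilon,\gamma)=\emptyset$ for all $\beta\in a$.
\item $c$ witnesses $\U(\kappa,\kappa,\theta,\chi)$.
\end{enumerate}
\end{fact}

Clearly, a witness to $\U(\kappa,\kappa,\theta,\chi)$ for all $\chi\in\reg(\kappa)$ is also a witness to $\U(\kappa,\kappa,\theta,\sup(\reg(\kappa)))$.

\begin{fact}[Todorcevic \cite{To}; see {\cite[\S3.2]{LR3}}]\label{rho}
$\U(\theta^+,\theta^+,\theta,\theta)$ has a subadditive witness.
\end{fact}

\begin{defn}
Let $c:[Z]^2\to\theta$ and $\delta\in\acc(\kappa)$. An \emph{$i$-trace at $\delta$} is a cofinal subset of $\delta$ of the form $D_i(\gamma)\cap\delta$, where $\gamma\in Z\setminus\delta$.
\end{defn}

\begin{lemma}\label{traces}
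Let $c:[Z]^2\to\theta$ be subadditive and let $i<\theta$.
\begin{enumerate}
\item Every $i$-trace at $\delta$ is equal to $D_i(\beta)$ for some $\beta\in Z\setminus\delta$.
\item Two $i$-traces at $\delta$ whose intersection is cofinal in $\delta$ are equal.
\item If $A$ is an $i$-clique, then there is an $i$-trace at every $\delta\in\acc^+(A)$.
\item If there is at most one $i$-trace at each point of $\Sigma$, then the same holds at each point of $\Tr(\Sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For the trace $D_i(\gamma)\cap\delta$, take $\beta:=\min(D_i[\gamma]\setminus\delta)$.

(2) Below a common element $\xi$, both traces coincide with $D_i(\xi)$.

(3) Use any $\gamma\in A\setminus\delta$.

(4) Two $i$-traces at $\delta\in\Tr(\Sigma)$ have cofinally many common accumulation points $\eta\in\Sigma$. Their intersections with such an $\eta$ are $i$-traces at $\eta$, so they are equal.
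\end{proof}

The next lemma is the basic step in our recursive constructions.

\begin{lemma}\label{cap}
Let $c:[\beta]^2\to\theta$ be subadditive. Let $\langle B_i\mid i<\theta\rangle$ be a $\s$-increasing sequence of subsets of $\beta$ such that $B_i$ is an $i$-clique and $\ssup(\bigcup_{i<\theta}B_i)=\beta$. Then $c$ extends to a subadditive coloring of $[\beta+1]^2$ satisfying
\[
D_i(\beta)=\bigcup_{\alpha\in B_i}D_i[\alpha]\quad\text{for all }i<\theta.
\]
\end{lemma}

\begin{proof}
The displayed sets increase with $i$ and cover $\beta$, so they define an extension of $c$. As $B_i$ is an $i$-clique, the sets $D_i[\alpha]$, for $\alpha\in B_i$, form a $\sq$-chain. Hence $D_i(\beta)\cap\xi=D_i(\xi)$ for all $\xi\in D_i(\beta)$.
\end{proof}

We refer to this operation as \emph{adding $\beta$ over $\langle B_i\mid i<\theta\rangle$}. Note that $B_i$ is then a cofinal subset of $D_i(\beta)$.

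\section{Subadditivity of the second kind}\label{sec:second}

There is an obvious way to enforce the first inequality.

\begin{defn}
The \emph{transitive closure} of $c:[Z]^2\to\theta$ is the coloring $\hat c:[Z]^2\to\theta$ that sends $\alpha<\beta$ to the least $i$ for which there are $\alpha=\alpha_0<\dots<\alpha_n=\beta$ in $Z$ with $c(\alpha_m,\alpha_{m+1})\le i$ for all $m<n$.
\end{defn}

Related orderings appear in Bergfalk's study of well-connected sets \cite{Be}, and related path arguments in Soukup's study of transitive ladder systems \cite{So}.

\begin{lemma}\label{tc}
Let $c:[Z]^2\to\theta$ be subadditive of the second kind. Then $\hat c$ is subadditive, and $D^c_i(\beta)$ is a cofinal subset of $D^{\hat c}_i(\beta)$. If $\nu$ is infinite and all $i$-cliques for $c$ have size at most $\nu$, then $|D^{\hat c}_i(\beta)|\le\nu$.
\end{lemma}

\begin{proof}
The first inequality is clear, and so is the identity
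\[
D^{\hat c}_i(\beta)=\bigcup\{D^{\hat c}_i[\eta]\mid\eta\in D^c_i(\beta)\}.
\]
The last two assertions follow, the latter by induction on $\beta$. We now show by induction on $\beta$ that $D^{\hat c}_i[\beta]$ is an $i$-clique for $\hat c$. Given two elements of $D^{\hat c}_i(\beta)$, find $\eta\le\eta'$ in $D^c_i(\beta)$ such that both lie in $D^{\hat c}_i[\eta]\cup D^{\hat c}_i[\eta']$. As $\eta\in D^c_i[\eta']$, both lie in $D^{\hat c}_i[\eta']$, and the inductive hypothesis applies.
\end{proof}

The difficulty is that $\hat c\le c$, so passing to $\hat c$ may destroy unboundedness. The following dichotomy shows that, after thinning out, either this does not happen or the transitive closure is not needed.

\begin{lemma}\label{dichotomy}
Suppose that $\theta^+<\kappa$ and that $c:[\kappa]^2\to\theta$ is subadditive of the second kind. Then there is a cofinal $Z\s\kappa$ satisfying one of the following.
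\begin{enumerate}
\item For all $\alpha<\beta$ in $Z$, we have $D^c_j[\alpha]\sq D^c_j[\beta]$ for all sufficiently large $j<\theta$.
\item For each $i<\theta$ there is an infinite cardinal $\nu_i$, with $\nu_i^+<\kappa$, such that every $i$-clique contained in $Z$ has size at most $\nu_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X$ be a bounded subset of $\kappa$. By the second inequality,
\begin{equation}\label{mono}
\ssup(X)\le\alpha<\beta\ \text{ and }\ j\ge c(\alpha,\beta)\quad\implies\quad D_j(\beta)\cap X\s D_j(\alpha).
\end{equation}
Write $\alpha\equiv_X\beta$ if $D_j(\alpha)\cap X=D_j(\beta)\cap X$ for all sufficiently large $j<\theta$. Call $X$ \emph{stable} if some final segment of $\kappa$ lies in a single $\equiv_X$-class.

Suppose first that every bounded set is stable. For each $\epsilon<\kappa$, choose $s(\epsilon)<\kappa$ such that $\kappa\setminus s(\epsilon)$ lies in one $\equiv_\epsilon$-class. Let $Z$ be the set of $\alpha\in E^\kappa_{\theta^+}$ that are closed under $s$. If $\alpha<\beta$ are in $Z$, then $\alpha\equiv_\epsilon\beta$ for all $\epsilon<\alpha$. As $\cf(\alpha)>\theta$, a single threshold works for cofinally many $\epsilon$. So $D_j(\alpha)=D_j(\beta)\cap\alpha$ for all large $j$. Also $\alpha\in D_j(\beta)$ for all large $j$, so (1) holds.

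From now on, let $X$ be an unstable bounded set of least cardinality.

\begin{claim}
There are sets $X_k$, for $k<\theta$, such that $X=\bigcup_{k<\theta}X_k$ and $|X_k|^+<\kappa$.
\end{claim}

\begin{cproof}
This is clear if $|X|^+<\kappa$. Otherwise, $\lambda:=|X|$ satisfies $\lambda^+=\kappa$, and it suffices to show that $\cf(\lambda)\le\theta$. Write $X$ as an increasing union of $\cf(\lambda)$ many sets $Y$ of smaller size. All of them are stable, so there is $\sigma<\kappa$ such that any $\alpha,\beta\ge\sigma$ satisfy $\alpha\equiv_Y\beta$ for each of these $Y$. If $\cf(\lambda)>\theta$, then, for given $\alpha$ and $\beta$, one threshold works for cofinally many $Y$. Then $\alpha\equiv_X\beta$, so $X$ would be stable.
\end{cproof}

In the rest of the proof, we only consider ordinals $\alpha,\beta$ above $X$. For $\alpha<\beta$, let
\[
W(\alpha,\beta):=\{(j,k)\in\theta\times\theta\mid X_k\cap D_j(\alpha)\nsubseteq D_j(\beta)\}.
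\]
Call a subset of $\theta\times\theta$ \emph{wide} if its first coordinates are unbounded in $\theta$. By \eqref{mono} and the instability of $X$, there are pairs $\alpha<\beta$, with $\alpha$ arbitrarily large, for which $W(\alpha,\beta)$ is wide. We need a single wide set that works arbitrarily high. This does not follow by counting, as we may have $2^\theta\ge\kappa$.

\begin{claim}
There is a wide set $W$ such that, for every $\sigma<\kappa$, there are $\beta>\alpha\ge\sigma$ with $W\s W(\alpha,\beta)$.
\end{claim}

\begin{cproof}
Suppose not, and for each wide $W$ fix a counterexample $\sigma(W)<\kappa$. Recursively choose pairs $\alpha_\xi<\beta_\xi$, for $\xi<\theta^+$, such that $W_\xi:=W(\alpha_\xi,\beta_\xi)$ is wide and, for all $\xi<\zeta<\theta^+$ and $i<\theta$,
\[
\alpha_\zeta>\max\{\beta_\xi,\ \sigma(W_\xi\setminus(i\times\theta))\}.
\]
Fix $\delta<\kappa$ above all these pairs. Find $i<\theta$ and a cofinal $I\s\theta^+$ such that $\alpha_\xi,\beta_\xi\in D_i(\delta)$ for all $\xi\in I$. Put $Y_\xi:=W(\alpha_\xi,\delta)\setminus(i\times\theta)$.

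For $\xi\in I$, applying \eqref{mono} to $\beta_\xi<\delta$ gives $W_\xi\setminus(i\times\theta)\s Y_\xi$. For $\xi<\zeta$ in $I$ we have $c(\alpha_\xi,\alpha_\zeta)\le i$, and so \eqref{mono} gives $Y_\zeta\s Y_\xi$. A decreasing $\theta^+$-sequence of subsets of $\theta\times\theta$ is eventually constant. So there are $\xi<\zeta$ in $I$ with $Y_\xi=Y_\zeta$. Then $W_\xi\setminus(i\times\theta)\s W(\alpha_\zeta,\delta)$, contrary to the choice of $\alpha_\zeta$.
\end{cproof}

Fix such a $W$. Choose pairs $\alpha_\xi<\beta_\xi$, for $\xi<\kappa$, with $W\s W(\alpha_\xi,\beta_\xi)$ and with $\beta_\xi<\alpha_\zeta$ whenever $\xi<\zeta$. By thinning out, assume that $c(\alpha_\xi,\beta_\xi)$ has a constant value $i^*$. Let $Z:=\{\beta_\xi\mid\xi<\kappa\}$.

Given $i<\theta$, pick $(j,k)\in W$ with $j\ge\max\{i,i^*\}$. For each $\xi$, pick
\[
x_\xi\in X_k\cap D_j(\alpha_\xi)\setminus D_j(\beta_\xi).
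\]
Suppose that $\xi<\zeta$ and $c(\beta_\xi,\beta_\zeta)\le i$. Then $\beta_\xi,\alpha_\zeta\in D_j(\beta_\zeta)$, so $c(\beta_\xi,\alpha_\zeta)\le j$. By \eqref{mono}, $x_\zeta\in D_j(\beta_\xi)$, and hence $x_\zeta\ne x_\xi$. Thus every $i$-clique contained in $Z$ injects into $X_k$, and (2) holds with $\nu_i:=|X_k|+\aleph_0$.
\end{proof}

\begin{proof}[Proof of Theorem~B]
If $\kappa=\theta^+$, use Fact~\ref{rho}. Otherwise, let $c$ be the given witness and let $Z$ be as in Lemma~\ref{dichotomy}. We define a subadditive $d:[Z]^2\to\theta$ and transfer it to $\kappa$ through the increasing enumeration of $Z$.

$\br$ Suppose that (1) holds. Let $d(\alpha,\beta)$ be the least $i$ such that $D^c_j[\alpha]\sq D^c_j[\beta]$ for all $j\in[i,\theta)$. The first inequality holds because $\sq$ is transitive. The second holds because any two initial segments of a set are $\sq$-comparable. Since $d\ge c$ on $[Z]^2$, the transferred coloring witnesses $\U(\kappa,\mu,\theta,\chi)$.

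$\br$ Suppose that (2) holds. Let $d$ be the transitive closure of $c\restriction[Z]^2$. By Lemma~\ref{tc}, $d$ is subadditive and $|D^d_i(\beta)|\le\nu_i$. For each $\chi'\in\reg(\kappa)$, the transferred coloring satisfies Clause~(2) of Fact~\ref{pump} with respect to $\chi'$: take any $\gamma\in E$ of cofinality at least $\max\{\chi',\nu_i^+\}$ and any $a\in\mathcal A$ above $\gamma$. So it witnesses $\U(\kappa,\kappa,\theta,\sup(\reg(\kappa)))$.
\end{proof}

Every principle that refutes subadditive witnesses therefore refutes witnesses of the second kind. For instance, the results on narrow systems and on the P-ideal dichotomy in \cite[\S\S3.1 and 3.4]{LR3} now yield the following.

\begin{cor}
Suppose that $\theta^+<\kappa$. Suppose also that either $\mathsf{NSP}(\theta^+,\kappa)$ holds, or $\theta=\omega$ and $\mathsf{PID}$ holds. Then every $c:[\kappa]^2\to\theta$ that is subadditive of the second kind is bounded on some set of size $\kappa$.\qed
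\end{cor}

\section{Closed colorings and indexed squares}\label{sec:closed}

We first show that, for subadditive colorings, closure amounts to uniqueness of traces.

\begin{lemma}\label{fill}
Let $Z\s\kappa$ be cofinal, let $d:[Z]^2\to\theta$ be subadditive and unbounded, and let $S\s\kappa$. Suppose that there is a club $C\s\kappa$ such that, for all $i<\theta$, $d$ has at most one $i$-trace at each point of $S\cap C$. Then there is an $S$-closed, subadditive, unbounded coloring $d':[\kappa]^2\to\theta$.
\end{lemma}

\begin{proof}
Restricting $d$ to a cofinal subset of $Z$ preserves the hypotheses, so we may assume that $\acc^+(Z)\s C$. There are no traces outside $\acc^+(Z)$, so $d$ has at most one $i$-trace at each point of $S$. Let $Y$ be the set of points of $S$ at which there is an $i$-trace for some $i$. For $\alpha<\kappa$, define $h(\alpha)$, $w(\alpha)$ and $s(\alpha)$ as follows.
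\begin{itemize}
\item If $\alpha\in Y$, let $h(\alpha)$ be the least $i$ for which there is an $i$-trace at $\alpha$. Choose $w(\alpha)\in Z\setminus\alpha$ such that $D^d_{h(\alpha)}(w(\alpha))\cap\alpha$ is that trace, and let $s(\alpha):=\alpha$.
\item If $\alpha\notin Y$, let $h(\alpha):=0$, $w(\alpha):=\min(Z\setminus\alpha)$, and $s(\alpha):=w(\alpha)+1$.
\end{itemize}
For $i\ge h(\alpha)$, put $t_i(\alpha):=D^d_i[w(\alpha)]\cap s(\alpha)$. For $\alpha\in Y$, this is the unique $i$-trace at $\alpha$. In all cases, $\ssup(t_i(\alpha))=s(\alpha)\ge\alpha$. As $Y\s\acc^+(Z)$, the function $s$ is weakly increasing. So, for $\alpha<\beta$, if $t_i(\alpha)$ and $t_i(\beta)$ are $\sq$-comparable, then $t_i(\alpha)\sq t_i(\beta)$.

For $\alpha<\beta$, let
\[
d'(\alpha,\beta):=\min\{i<\theta\mid i\ge h(\alpha),\ i\ge h(\beta),\ t_i(\alpha)\sq t_i(\beta)\}.
\]
The set on the right is nonempty, since $D^d_i[w(\alpha)]$ and $D^d_i[w(\beta)]$ are $\sq$-comparable for large $i$. It is also closed upwards, since $t_j(\alpha)=\bigcup\{D^d_j[\xi]\mid\xi\in t_i(\alpha)\}$ whenever $j\ge i\ge h(\alpha)$. As in the proof of Theorem~B, it follows that $d'$ is subadditive. If $A$ were an $i$-clique for $d'$ of size $\kappa$, then $\bigcup_{\alpha\in A}t_i(\alpha)$ would be one for $d$. So $d'$ is unbounded.

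To check closure, suppose that $\delta\in S\cap\acc(\beta)$ and that $A:=D^{d'}_i(\beta)\cap\delta$ is cofinal in $\delta$.

$\br$ If $\sup(Z\cap\delta)<\delta$, pick $\alpha\in A$ above $\sup(Z\cap\delta)$. Then $\alpha,\delta\notin Y$ and $w(\alpha)=w(\delta)$. So $d'(\delta,\beta)=d'(\alpha,\beta)\le i$.

$\br$ Otherwise, every $\alpha\in A$ satisfies $\alpha\le s(\alpha)\le\delta$ and $t_i(\alpha)\s t_i(\beta)$. So the set $t_i(\beta)\cap\delta=D^d_i(w(\beta))\cap\delta$ is an $i$-trace at $\delta$. Hence $\delta\in Y$, $h(\delta)\le i$, and, by uniqueness, $t_i(\delta)=t_i(\beta)\cap\delta$. Again $d'(\delta,\beta)\le i$.
\end{proof}

When a coloring is closed on a stationary set, a small modification keeps its transitive closure unbounded.

\begin{lemma}\label{stat}
Let $\Sigma\s\kappa$ be stationary, and let $c:[\kappa]^2\to\theta$ be $\Sigma$-closed, unbounded, and subadditive of the second kind. Then there are a cofinal $Z\s\kappa$ and a subadditive, unbounded $d:[Z]^2\to\theta$ that has, for every $i<\theta$, at most one $i$-trace at each point of $\Sigma\cup\Tr(\Sigma)$.
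\end{lemma}

\begin{proof}
Apply Fact~\ref{eps}(1) to $\Sigma$ to obtain $\epsilon$. Let $Z:=\kappa\setminus(\epsilon+1)$, and for $\alpha<\beta$ in $Z$ put
\[
e(\alpha,\beta):=\max\{c(\alpha,\beta),c(\epsilon,\beta)\}.
\]
If $\alpha<\beta<\gamma$ are in $Z$, then $c(\alpha,\beta)$ and $c(\epsilon,\beta)$ are both at most $\max\{c(\alpha,\gamma),c(\beta,\gamma),c(\epsilon,\gamma)\}$. So $e$ is subadditive of the second kind, and $d:=\hat e$ is subadditive.

Let $t$ be an $i$-trace of $d$ at some $\delta\in\Sigma$. By Lemma~\ref{traces}(1), $t=D^d_i(\beta)$ for some $\beta\ge\delta$. By Lemma~\ref{tc}, $D^e_i(\beta)$ is a cofinal subset of $\delta$. As it is nonempty, we have $c(\epsilon,\beta)\le i$ and $D^e_i(\beta)=D^c_i(\beta)\cap Z$. If $\beta>\delta$, then $\Sigma$-closure would put $\delta$ into this subset of $\delta$. So $\beta=\delta$. We have shown that
\[
t=D^d_i(\delta)\quad\text{and}\quad c(\epsilon,\delta)\le i.
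\]
The first statement gives uniqueness of traces on $\Sigma$, and hence on $\Tr(\Sigma)$ by Lemma~\ref{traces}(4). By the second statement and the choice of $\epsilon$, for each $i$ there are stationarily many $\delta$ with no $i$-trace. So $d$ is unbounded by Lemma~\ref{traces}(3).
\end{proof}

\begin{proof}[Proof of Theorem~C(1)]
If $\Sigma$ is stationary, apply Lemma~\ref{stat}, and then Lemma~\ref{fill} with a club disjoint from $R$. If $\Sigma$ is nonstationary, then so are $\Tr(\Sigma)$ and $S$. In that case, apply Theorem~B, and then Lemma~\ref{fill} with a club disjoint from $S$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
By Fact~\ref{old}, (1) and (3) are equivalent, and they clearly imply (2). Assume (2), and fix a club $C$ with $C\cap E^\kappa_\omega\s\Sigma$. Then $\acc(C)\s\Sigma\cup\Tr(\Sigma)$. Theorem~C(1), with $S:=\kappa$, provides a closed, subadditive witness to $\U(\kappa,2,\theta,2)$. Now (1) follows from Fact~\ref{old}.
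\end{proof}

\section{Squares that cohere along long clubs}\label{sec:square}

This section is devoted to Theorem~D(1). The first lemma uses a standard method of splitting a square sequence; compare \cite{Ri}, \cite[Theorem~3.4]{LL} and \cite[\S4]{LR3}.

\begin{lemma}\label{guides}
Assume $\square(\kappa,\sq_{\theta^+})$. Then there are $\langle A_\beta\mid\beta\in\acc(\kappa)\rangle$ and $h:\acc(\kappa)\to\theta$ such that:
\begin{enumerate}
\item $A_\beta\s\acc(\beta)$ is closed in $\beta$, and is cofinal in $\beta$ if $\cf(\beta)>\theta$;
\item if $\alpha\in A_\beta$, then $A_\alpha=A_\beta\cap\alpha$ and $h(\alpha)=h(\beta)$;
\item for every $i<\theta$, the set $h^{-1}\{i\}\cap E^\kappa_{\ge\theta}$ is stationary.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\kappa=\theta^+$, let all $A_\beta$ be empty and partition $E^\kappa_\theta$ into $\theta$ many stationary sets. So assume that $\theta^+<\kappa$, and fix a $\square(\kappa,\sq_{\theta^+})$-sequence $\langle C_\beta\mid\beta\in\acc(\kappa)\rangle$. Let $\Delta$ be the set of $\beta$ such that $C_\alpha=C_\beta\cap\alpha$ for all $\alpha\in\acc(C_\beta)$. Then $E^\kappa_{>\theta}\s\Delta$, and $\acc(C_\beta)\s\Delta$ for all $\beta\in\Delta$.

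We claim that there is $\epsilon<\kappa$ such that, for every $\eta<\kappa$, stationarily many $\beta\in E^\kappa_{>\theta}$ satisfy $C_\beta\cap[\epsilon,\eta)=\emptyset$. Otherwise, for each $\epsilon$ fix $\eta_\epsilon<\kappa$ and a club $E_\epsilon$ witnessing the failure. Let $F$ be the set of $\beta\in E^\kappa_{>\theta}$ that lie in the diagonal intersection of the $E_\epsilon$ and are closed under $\epsilon\mapsto\eta_\epsilon$. For $\alpha<\beta$ in $F$, we have $\alpha\in\acc(C_\beta)$. So $E:=\bigcup_{\beta\in F}C_\beta$ is a club with $E\cap\alpha=C_\alpha$ for all $\alpha\in\acc(E)$, a contradiction.

Fix such an $\epsilon$. Let $C'_\beta:=C_\beta\setminus\epsilon$ if $\beta>\epsilon$, and $C'_\beta:=C_\beta$ otherwise. By Fodor's lemma, there are distinct ordinals $\tau_i$, for $i<\theta$, such that each set $\{\beta\in E^\kappa_{>\theta}\mid\min(C'_\beta)=\tau_i\}$ is stationary. Let $A_\beta:=\acc(C'_\beta)$ for $\beta\in\Delta$, and $A_\beta:=\emptyset$ otherwise. Let $h(\beta):=i$ if $\min(C'_\beta)=\tau_i$, and $h(\beta):=0$ if there is no such $i$. Since $C'_\alpha=C'_\beta\cap\alpha$ whenever $\alpha\in A_\beta$, these objects are as required.
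\end{proof}

\begin{proof}[Proof of Theorem~D(1)]
By Fact~\ref{rho}, we may assume that $\kappa>\omega_1$. Fix $\langle A_\beta\mid\beta\in\acc(\kappa)\rangle$ and $h$ as in Lemma~\ref{guides}. For $\beta\in\acc(\kappa)$, define a club $e_\beta\s\beta$ as follows. If $A_\beta$ is cofinal in $\beta$, let $e_\beta:=A_\beta$. Otherwise $\cf(\beta)\le\theta$, and we let $e_\beta$ be the union of $A_\beta$ and a club in $\beta$ of order type $\cf(\beta)$ that lies above $A_\beta$.

We build a subadditive $d:[\kappa]^2\to\theta$ by recursion. Using Lemma~\ref{cap}, we add each $\beta>0$ over a sequence $\langle B_{\beta,i}\mid i<\theta\rangle$, maintaining $A_\beta\s B_{\beta,h(\beta)}$ at limit stages.

$\br$ If $\beta=\alpha+1$, let $B_{\beta,i}:=\{\alpha\}$ for all $i$.

$\br$ If $\beta$ is a limit, let $B_{\beta,i}:=\emptyset$ for $i<h(\beta)$. For $i\ge h(\beta)$, let $B_{\beta,i}$ be the longest initial segment of $e_\beta$ that is an $i$-clique.

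In the limit case, every $\alpha\in A_\beta$ satisfies $A_\beta\cap\alpha=A_\alpha\s D_{h(\beta)}(\alpha)$. So $A_\beta$ is an $h(\beta)$-clique, and the requirement is maintained. If $A_\beta$ is not cofinal in $\beta$, then it is empty or has a maximum, and each proper initial segment of $e_\beta$ has fewer than $\theta$ points outside $A_\beta$. By subadditivity, such a segment is an $i$-clique for some $i<\theta$. In either case $\bigcup_{i<\theta}B_{\beta,i}=e_\beta$, so Lemma~\ref{cap} applies.

Now let $t$ be an $i$-trace at $\delta$, say $t=D_i(\beta)$ with $\beta\ge\delta$. Then $B_{\beta,i}$ is a cofinal subset of $\delta$. So $\beta$ is a limit, $i\ge h(\beta)$, and $B_{\beta,i}=e_\beta\cap\delta$. In particular, $t$ contains a club in $\delta$. By Lemma~\ref{traces}(2), there is at most one $i$-trace at each ordinal of uncountable cofinality.

Suppose moreover that $\cf(\delta)\ge\theta$. If $\beta>\delta$, then $\delta\in\acc(e_\beta)$. All points of $\acc(e_\beta)\setminus A_\beta$ have cofinality less than $\theta$, so $\delta\in A_\beta\s B_{\beta,i}\s\delta$, which is absurd. So $\beta=\delta$ and $h(\delta)\le i$. By Lemmas~\ref{guides}(3) and~\ref{traces}(3), $d$ is unbounded.

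Lemma~\ref{fill} now gives an $E^\kappa_{>\omega}$-closed, subadditive, unbounded coloring. By Fact~\ref{eps}(2), it witnesses $\U(\kappa,\kappa,\theta,\sup(\reg(\kappa)))$.
\end{proof}

\section{Large cardinals and consistency results}\label{sec:con}

We follow the method of Kunen \cite{Ku}, as applied to indexed squares in \cite{HL} and \cite{LRZ}. We add a coloring generically in such a way that subsequently adding a large clique for it amounts to forcing with $\add(\kappa,1)$. The main work is to show that the second step adds no large clique for a coloring with more closure.

\subsection{The L\'evy collapse}
We first prepare the ground models. The lifting argument below is standard \cite{Cu}, and the game is in the style of Rubin and Shelah \cite{RS}.

\begin{lemma}\label{levy}
Suppose that $\kappa$ is weakly compact and $\lambda<\kappa$ is regular and uncountable. After forcing with $\coll(\lambda,{<}\kappa)*\add(\kappa,1)$:
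\begin{enumerate}
\item for regular $\theta<\lambda$, no unbounded $d:[\kappa]^2\to\theta$ is subadditive of the second kind;
\item for $\theta=\lambda$, no closed, unbounded $d:[\kappa]^2\to\theta$ is subadditive of the second kind.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G*H$ be generic, and let $d\in V[G*H]$ be a counterexample.

\begin{claim}
In $V[G*H]$, some $\lambda$-closed poset $\mathbb Q$ adds a function $g:\kappa\to\theta$ such that $d(\alpha,\beta)\le\max\{g(\alpha),g(\beta)\}$ for all $\alpha<\beta<\kappa$. In case (2), moreover, each set $\{\alpha<\kappa\mid g(\alpha)\le i\}$ is closed in $\kappa$.
\end{claim}

\begin{cproof}
In $V$, fix an elementary embedding $\pi:M\to N$ with critical point $\kappa$, where $M$ and $N$ are transitive models of $\mathsf{ZFC}^-$ of size $\kappa$, closed under ${<}\kappa$-sequences, and $M$ contains $V_\kappa$ and a name for $d$. Let $\dot d\in M[G]$ be the resulting $\add(\kappa,1)$-name, and let $\mathbb Q:=\coll(\lambda,[\kappa,\pi(\kappa)))$.

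In $N[G]$, the poset $\mathbb Q$ is forcing equivalent to $\add(\kappa,1)\times\mathbb Q$. So, if $K$ is $\mathbb Q$-generic over $V[G*H]$, then $\pi$ lifts to $\pi:M[G]\to N[G][H][K]$. The function $\bigcup H$ is a condition in $\pi(\add(\kappa,1))$ extending every element of $\pi[H]=H$. Extend it to a condition deciding $\pi(\dot d)\restriction[\kappa+1]^2$, say as $d^*$. By elementarity, $d^*$ extends $d$, is subadditive of the second kind, and is closed if $d$ is. Let $g(\alpha):=d^*(\alpha,\kappa)$.
\end{cproof}

Work in $V[G*H]$, and fix a $\mathbb Q$-name $\dot g$ for such a function.

(1) The cofinality of $\kappa$ remains greater than $\theta$ after forcing with $\mathbb Q$. So some $q^*$ forces, for some $i<\theta$, that $\{\alpha\mid\dot g(\alpha)\le i\}$ is cofinal in $\kappa$. For $q\le q^*$, the set $A_q$ of all $\alpha$ such that some extension of $q$ forces $\dot g(\alpha)\le i$ is cofinal in $\kappa$. For all $q,q'\le q^*$ and $l<\theta$, there are $\alpha\in A_q$ and $\alpha'\in A_{q'}$ with $\alpha<\alpha'$ and $d(\alpha,\alpha')>l$. Indeed, otherwise the second inequality would make $A_q$ an $l$-clique.

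Building two decreasing sequences of length $\theta$ and taking lower bounds, we obtain conditions $q,q'$ and ordinals $\alpha_l<\alpha'_l$ such that, for all $l<\theta$,
\[
d(\alpha_l,\alpha'_l)>l,\qquad q\Vdash\dot g(\alpha_l)\le i,\qquad q'\Vdash\dot g(\alpha'_l)\le i.
\]
Fix $\gamma<\kappa$ above all these ordinals. Extend each of $q$ and $q'$ to decide $\dot g(\gamma)$, and let $l\in[i,\theta)$ bound both values. Then $\alpha_l,\alpha'_l\in D_l(\gamma)$, so $d(\alpha_l,\alpha'_l)\le l$. This is a contradiction.

(2) Apply Fact~\ref{eps}(1) to $E^\kappa_\omega$ to obtain $\epsilon$, and let $q_0$ force $\dot g(\epsilon)=i_0$. For $i<\theta$, consider the following game $\mathcal G_i$ of length $\omega$. In round $n$, Player~I plays $\eta_n<\kappa$. Player~II must respond with $q_{n+1}\le q_n$ and $\alpha_n\in(\eta_n,\kappa)$ such that $q_{n+1}\Vdash\dot g(\alpha_n)\le i$. Player~II wins if she can always move. The game is determined by the Gale--Stewart theorem.

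Suppose that Player~I has a winning strategy $\sigma_i$ in $\mathcal G_i$ for every $i<\theta$. View each $\sigma_i$ as a function of Player~II's earlier moves, extended arbitrarily to illegal sequences. Recursively choose $\alpha_n<\kappa$ above the responses of all the $\sigma_i$, and choose $q_{n+1}\le q_n$ deciding $\dot g(\alpha_n)$. As $\theta$ is regular and uncountable, the decided values are bounded by some $i<\theta$. These moves defeat $\sigma_i$, which is impossible.

So Player~II has a winning strategy in some $\mathcal G_i$. Choose $M\prec H_\Upsilon$ containing this strategy such that $\delta:=M\cap\kappa$ is an element of $E^\kappa_\omega$ above $\epsilon$ with $d(\epsilon,\delta)>\max\{i,i_0\}$. Let Player~I play a sequence cofinal in $\delta$. All responses lie in $M$, so $\sup_n\alpha_n=\delta$. A lower bound of the $q_n$ then forces $\dot g(\delta)\le i$. Hence $d(\epsilon,\delta)\le\max\{i,i_0\}$, a contradiction.
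\end{proof}

\begin{proof}[Proof of Theorem~D(2)]
Apply Lemma~\ref{levy} with $\lambda:=\theta^+$ for the first statement, and with $\lambda:=\theta$ and Fact~\ref{old} for the second. In both extensions $\kappa=\lambda^+$, so $\square(\kappa,\sq_{\lambda^+})$ holds.
\end{proof}

\subsection{Adding a coloring with prescribed closure}
In this subsection, assume that $\kappa^{<\kappa}=\kappa$, and fix $\Sigma\s\kappa$. The following poset is a variant of the one in \cite[\S3.3]{LR3}.

\begin{defn}
The poset $\mathbb P=\mathbb P(\kappa,\theta,\Sigma)$ consists of all subadditive colorings $p:[\gamma_p+1]^2\to\theta$, with $\gamma_p<\kappa$, that satisfy:
\begin{itemize}
\item[$(*)$] if $\delta<\beta\le\gamma_p$, $\sup(D_i(\beta)\cap\delta)=\delta>0$, and $\delta\notin D_i(\beta)$, then $\delta\notin\Sigma$ and $D_i(\delta)=\emptyset$.
\end{itemize}
It is ordered by reverse inclusion.
\end{defn}

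Write $\alpha<_i\beta$ for $\alpha\in D_i(\beta)$, and $\alpha\le_i\beta$ for $\alpha\in D_i[\beta]$. These are tree orderings. Write $q\preceq p$ if $q\le p$ and $\gamma_p\le_0\gamma_q$.

Suppose that we add $\beta$ over $\langle B_i\mid i<\theta\rangle$ to a coloring satisfying $(*)$. For $\alpha\in B_i$ we have $D_i[\alpha]\sq D_i(\beta)$, so a new failure of $(*)$ can occur only at $\delta=\sup(B_i)$. Thus $(*)$ is preserved provided that, for each $i$, one of the following holds:
\begin{itemize}
\item $B_i$ is empty, has a maximum, or is cofinal in $\beta$;
\item $\sup(B_i)\notin\Sigma$ and $D_i(\sup(B_i))=\emptyset$.
\end{itemize}

\begin{lemma}\label{ext}
Let $p\in\mathbb P$ and $k<\theta$.
\begin{enumerate}
\item If $\alpha\le_k\alpha'\le\gamma_p$, then there is $q\le p$ with $\gamma_q=\gamma_p+1$, $\alpha<_0\gamma_q$, and $\alpha'<_k\gamma_q$.
\item There is $q\le p$ with $\gamma_q=\gamma_p+1$ and $q(\gamma_p,\gamma_q)=k$.
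\item Every strictly $\preceq$-decreasing sequence $\langle p_\eta\mid\eta<\nu\rangle$ of limit length $\nu<\kappa$ has a $\preceq$-lower bound $q$ with $\gamma_q=\sup_{\eta<\nu}\gamma_{p_\eta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case we add one point.

(1) Fix $l\ge k$ with $\alpha'\le_l\gamma_p$. Let $B_i$ be $\{\alpha\}$ for $i<k$, $\{\alpha,\alpha'\}$ for $k\le i<l$, and $\{\alpha,\alpha',\gamma_p\}$ for $i\ge l$.

(2) Let $B_i$ be empty for $i<k$, and $\{\gamma_p\}$ for $i\ge k$.

(3) Let $B_i:=\{\gamma_{p_\eta}\mid\eta<\nu\}$ for all $i$.
\end{proof}

By Clause~(1), whenever $q\le p$ there is $r\le q$ with $r\preceq p$. By Clause~(3), it follows that $\mathbb P$ is $\kappa$-strategically closed: Player~II keeps her moves $\preceq$-decreasing. The lemma also shows that $\gamma_p$ is unbounded along the generic filter. So the generic object is a subadditive coloring $c:[\kappa]^2\to\theta$ satisfying $(*)$. As $|\mathbb P|=\kappa$, all cardinals are preserved.

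In $V^{\mathbb P}$, let $\mathbb T$ be the tree $(\kappa,<_0)$, with higher nodes as stronger conditions. By Clause~(1), the map $p\mapsto(p,\gamma_p)$ embeds $(\mathbb P,\preceq)$ densely into $\mathbb P*\dot{\mathbb T}$. The poset $(\mathbb P,\preceq)$ is a $\kappa$-closed tree of size $\kappa$, and it is atomless by Clauses (1) and (2). Hence $\mathbb P*\dot{\mathbb T}$ is forcing equivalent to $\add(\kappa,1)$; see \cite[\S14]{Cu}.

\begin{lemma}\label{generic}
In $V^{\mathbb P}$, the principle $\U(\kappa,\kappa,\theta,\sup(\reg(\kappa)))$ has:
\begin{enumerate}
\item a $\Sigma$-closed, subadditive witness;
\item a closed witness that is subadditive of the first kind.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c$ be the generic coloring. Define $\bar c\le c$ by letting $D^{\bar c}_i(\beta)$ be the closure of $D^c_i(\beta)$ in $\beta$. Clearly $\bar c$ is closed. Put $T:=\{\delta<\kappa\mid D^c_0(\delta)\ne\emptyset\}$. By $(*)$, $c$ is $(\Sigma\cup T)$-closed.

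If $\alpha\in D^{\bar c}_i(\beta)$ and $\beta\in D^{\bar c}_i(\gamma)$, then $D^c_i(\beta)\ne\emptyset$, so $\beta\in D^c_i(\gamma)$ by $(*)$. Hence $D^c_i(\beta)\s D^c_i(\gamma)$ and $\alpha\in D^{\bar c}_i(\gamma)$. So $\bar c$ is subadditive of the first kind.

\begin{claim}
For all $\beta<\kappa$ and $\chi\in\reg(\kappa)$, the set $\{\delta\in E^\kappa_\chi\mid\beta<_0\delta\}$ is stationary.
\end{claim}

\begin{cproof}
Work in $V$, below a condition forcing that $\dot C$ is a club. By Lemma~\ref{ext}, we can build a $\preceq$-decreasing sequence $\langle p_\eta\mid\eta\le\chi\rangle$ such that $\beta<_0\gamma_{p_0}$, the map $\eta\mapsto\gamma_{p_\eta}$ is continuous, and $p_{\eta+1}$ forces that $\dot C$ meets $(\gamma_{p_\eta},\gamma_{p_{\eta+1}})$. Then $p_\chi$ forces that $\gamma_{p_\chi}$ lies in $\dot C$ and in the given set.
\end{cproof}

Suppose that $A$ is an $i$-clique for $c$ of size $\kappa$. By Lemma~\ref{ext}(2) and genericity, there are $\beta<\beta'$ with $c(\beta,\beta')>i$. By the claim, there are $\delta,\delta'\in\acc^+(A)$ with $\beta<_0\delta$ and $\beta'<_0\delta'$. Fix $\rho\in A$ above both. As $\delta,\delta'\in T$, we get $\delta,\delta'\in D^c_i(\rho)$. Then $\beta,\beta'\in D^c_i(\rho)$, so $c(\beta,\beta')\le i$, a contradiction. Thus $c$ is unbounded.

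Now let $\chi\in\reg(\kappa)$. By the claim, $T\cap E^\kappa_\chi$ is stationary, so $c$ witnesses $\U(\kappa,\kappa,\theta,\chi)$ by Fact~\ref{eps}(2). It follows that $c$ satisfies Clause~(2) of Fact~\ref{pump}. An open interval that misses $D^c_i(\beta)$ also misses its closure, so $\bar c$ satisfies that clause too. Hence $\bar c$ witnesses $\U(\kappa,\kappa,\theta,\chi)$.
\end{proof}

Call $R\s\acc(\kappa)$ \emph{rich} if every $x\in H_\Upsilon$ belongs to some $M\prec H_\Upsilon$ such that $\delta:=M\cap\kappa$ is an element of $R$ and $M$ is closed under sequences of length less than $\cf(\delta)$.

A stationary $R\s\acc(\kappa)$ is rich if $R\s E^\kappa_\omega$, if $\kappa$ is strongly inaccessible, or if $\kappa=\lambda^+$ with $\lambda^{<\lambda}=\lambda$. To see this, take a continuous $\in$-chain $\langle M_\alpha\mid\alpha<\kappa\rangle$ of elementary submodels of size less than $\kappa$. In the second case require ${}^{\le\alpha}M_\alpha\s M_{\alpha+1}$, and in the third require ${}^{<\lambda}M_\alpha\s M_{\alpha+1}$. Then use $M_\delta$ for some $\delta\in R$ with $M_\delta\cap\kappa=\delta$.

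\begin{thm}\label{preserve}
Let $R\s\acc(\kappa)$ be rich and disjoint from $\Sigma\cup\Tr(\Sigma)$. In $V^{\mathbb P}$, let $d:[\kappa]^2\to\theta$ be $R$-closed, unbounded, and subadditive of the second kind. Then $d$ remains unbounded after forcing with $\mathbb T$.
\end{thm}

\begin{proof}
Suppose that some node of $\mathbb T$ forces that $\dot A$ is a $j$-clique for $d$ of size $\kappa$. The ordinals that are forced into $\dot A$ by extensions of this node form a cofinal subset of $\kappa$ in $V^{\mathbb P}$. This set is not a $j$-clique, so it contains two ordinals $\xi_0,\xi_1$ whose $d$-color exceeds $j$.

Return to $V$, and regard $\dot A$ as a $\mathbb P*\dot{\mathbb T}$-name. Using Lemma~\ref{ext}(1), we obtain $p\in\mathbb P$ and $\beta\le\gamma_p$ such that:
\begin{itemize}
\item $p$ forces that $\dot d$ is $R$-closed and subadditive of the second kind, and that $\dot d(\{\xi_0,\xi_1\})>j$;
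\item $(p,\beta)$ and $(p,\gamma_p)$ both force that $\dot A$ is a $j$-clique of size $\kappa$;
\item $(p,\beta)\Vdash\xi_0\in\dot A$ and $(p,\gamma_p)\Vdash\xi_1\in\dot A$.
\end{itemize}
Fix $k<\theta$ with $\beta\le_k\gamma_p$. We shall extend the nodes $\beta$ and $\gamma_p$ alternately, keeping them on a common $<_k$-chain.

A \emph{state} is a pair $(q,\alpha)$ with $q\preceq p$ and $\beta\le_0\alpha\le_k\gamma_q$. A state $(r,\alpha')$ \emph{extends} $(q,\alpha)$ if $r\preceq q$, $\alpha\le_0\alpha'$, and $\gamma_q<\alpha'$. This relation is transitive, and $(p,\beta)$ is a state.

\begin{claim}\label{succ}
For every $\epsilon<\kappa$, every state $(q,\alpha)$ has an extension $(r,\alpha')$ such that $(r,\alpha')$ and $(r,\gamma_r)$ both force that $\dot A$ meets $(\epsilon,\gamma_r)$.
\end{claim}

\begin{cproof}
By Lemma~\ref{ext}(1), find $q_1\le q$ with $\alpha<_0\gamma_{q_1}$ and $\gamma_q<_k\gamma_{q_1}$. Find $q_2\preceq q_1$ such that $(q_2,\gamma_{q_2})$ forces that $\dot A$ meets $(\epsilon,\gamma_{q_2})$, and put $\alpha':=\gamma_{q_2}$. As $\gamma_q<_k\alpha'$, the same lemma gives $q_3\le q_2$ with $\gamma_q<_0\gamma_{q_3}$ and $\alpha'<_k\gamma_{q_3}$. Finally, find $r\preceq q_3$ such that $(r,\gamma_r)$ forces that $\dot A$ meets $(\epsilon,\gamma_r)$.
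\end{cproof}

\begin{claim}\label{lim}
Let $\langle(q_\eta,\alpha_\eta)\mid\eta<\nu\rangle$ be a sequence of states of limit length $\nu<\kappa$, each extending the earlier ones. If $\zeta:=\sup_{\eta<\nu}\gamma_{q_\eta}$ is not in $\Sigma$, then they have a common extension $(r,\zeta+1)$ with $\gamma_r=\zeta+2$.
\end{claim}

\begin{cproof}
The sets $\Gamma:=\{\gamma_{q_\eta}\mid\eta<\nu\}$ and $\Lambda:=\{\alpha_\eta\mid\eta<\nu\}$ are $0$-cliques, and both are cofinal in $\zeta$. Add three points to $\bigcup_{\eta<\nu}q_\eta$, over the following sets $B_i$:
\[
\begin{array}{c|cc}
\text{point}&i<k&i\ge k\\\hline
\zeta&\emptyset&\Gamma\\
\zeta+1&\Lambda&\Lambda\cup\{\zeta\}\\
\zeta+2&\Gamma&\Gamma\cup\{\zeta+1\}
\end{array}
\]
The sets in the last column are $k$-cliques, because $\alpha_\eta\le_k\gamma_{q_\eta}<_k\zeta<_k\zeta+1$. Requirement $(*)$ is preserved, because $\zeta\notin\Sigma$ and $D_i(\zeta)=\emptyset$ for $i<k$. In the resulting condition $r$, we have $\alpha_\eta<_0\zeta+1$, $\gamma_{q_\eta}<_0\zeta+2$, and $\zeta+1<_k\zeta+2$, as required.
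\end{cproof}

Take $M$ as in the definition of richness, containing all the objects fixed so far. Let $\delta:=M\cap\kappa$ and $\nu:=\cf(\delta)$. Since $\delta\notin\Tr(\Sigma)$, there is a club $e\s\delta$ of order type $\nu$ with $\acc(e)\cap\Sigma=\emptyset$. We construct states $(q_\eta,\alpha_\eta)\in M$, for $\eta<\nu$, starting from $(p,\beta)$.

$\br$ At stage $\eta+1$, choose $\epsilon\in e$ above both $\gamma_{q_\eta}$ and the $\eta^{\text{th}}$ element of $e$. Apply Claim~\ref{succ} in $M$.

$\br$ At a limit stage $\eta<\nu$, the sequence built so far belongs to $M$. The supremum $\zeta$ of its heights is therefore below $\delta$, and it lies in $\acc(e)$. So $\zeta\notin\Sigma$, and we apply Claim~\ref{lim} in $M$.

The heights of the whole sequence converge to $\delta$, and $\delta\notin\Sigma$. So Claim~\ref{lim} yields a common extension $(r,\delta+1)$ with $\gamma_r=\delta+2$. By construction, both $(r,\delta+1)$ and $(r,\delta+2)$ force that $\dot A\cap\delta$ is cofinal in $\delta$.

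Consider a generic extension containing either of these two conditions, and pick $\rho\in A$ above $\delta$. As $A\cap\delta\s D^d_j(\rho)$ and $\delta\in R$, we have $\delta\in D^d_j(\rho)$. By the second inequality, $A\cap\delta\s D^d_j(\delta)$. Since $\xi_0,\xi_1<\delta$, it follows that $(r,\delta+1)$ forces $\dot d(\xi_0,\delta)\le j$ and that $(r,\delta+2)$ forces $\dot d(\xi_1,\delta)\le j$. But $\dot d$ is a $\mathbb P$-name, so $r$ forces both statements. Therefore $r$ forces $\dot d(\{\xi_0,\xi_1\})\le j$, contradicting $r\le p$.
\end{proof}

\subsection{Sharpness}
It remains to combine the two preceding subsections.

\begin{proof}[Proof of Theorem~C(2)]
In both cases, $\kappa^{<\kappa}=\kappa$ and $R\cap\acc(\kappa)$ is rich. Moreover, $\add(\kappa,1)$ forces that no unbounded coloring $[\kappa]^2\to\theta$ is subadditive of the second kind. This holds by weak compactness in the first case and by Lemma~\ref{levy}(1) in the second.

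Force with $\mathbb P(\kappa,\theta,\Sigma)$. Lemma~\ref{generic} provides the $\Sigma$-closed witness. By Theorem~\ref{preserve}, an $S$-closed witness to $\U(\kappa,2,\theta,2)$ that is subadditive of the second kind would remain unbounded in $V^{\mathbb P*\dot{\mathbb T}}$. That model is an extension of $V$ by $\add(\kappa,1)$, so there is no such witness.
\end{proof}

\begin{cor}\label{sharp}
Let $\Sigma\s\kappa$ be such that $E^\kappa_\omega\setminus\Sigma$ is stationary. Assume one of the following.
\begin{enumerate}
\item $\kappa$ is weakly compact, and remains so after forcing with $\add(\kappa,1)$.
\item $V$ is obtained by forcing with $\coll(\lambda,{<}\kappa)$ over a model in which $\kappa$ is weakly compact and $\lambda\in[\theta,\kappa)$ is regular and uncountable.
\item $\kappa^{<\kappa}=\kappa$, and some cardinal in $(\theta,\kappa]$ is strongly compact after forcing with $\add(\kappa,1)$.
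\end{enumerate}
Then $\inds(\kappa,\theta)$ fails after forcing with $\mathbb P(\kappa,\theta,\Sigma)$. Nevertheless, in that extension $\U(\kappa,\kappa,\theta,\sup(\reg(\kappa)))$ has a $\Sigma$-closed, subadditive witness, as well as a closed witness that is subadditive of the first kind.
\end{cor}

\begin{proof}
In each case, $\add(\kappa,1)$ forces that there is no closed, subadditive, unbounded coloring $[\kappa]^2\to\theta$. This is clear in (1), and it is Lemma~\ref{levy} in (2). In (3), it holds because a strongly compact cardinal in $(\theta,\kappa]$ rules out all subadditive witnesses to $\U(\kappa,2,\theta,2)$ \cite[\S3.4]{LR3}.

The set $E^\kappa_\omega\setminus\Sigma$ is rich and disjoint from $\Sigma\cup\Tr(\Sigma)$. By Theorem~\ref{preserve}, there is no such coloring in $V^{\mathbb P}$ either, so $\inds(\kappa,\theta)$ fails there by Fact~\ref{old}. The two witnesses come from Lemma~\ref{generic}.
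\end{proof}

Case~(2) includes $\kappa=\omega_2$ with $\theta=\omega$ or $\theta=\omega_1$. Case~(3) includes successors of singular cardinals above an indestructibly supercompact cardinal.

\end{document}
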